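\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Invariants of torus-type orbits]{On the invariants of torus-type orbits in the rotating Kepler problem and the Euler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic orbits of the restricted three-body problem can be sought by continuation from two integrable systems, the rotating Kepler problem and the Euler problem. S.~Kim proved that torus-type orbits of these systems which have the same knot type have the same Cieliebak--Frauenfelder--van Koert invariants.

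In this article we give a short proof. One formula for oscillating plane curves yields both invariants in both problems, and no homotopy of curves is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \textit{planar circular restricted three-body problem} a massless satellite is attracted by the Earth and the Moon, which have masses $1-\mu$ and $\mu$ and revolve about each other on circles. In a rotating frame the primaries rest at two points $E,M\in\C$, and the Hamiltonian reads
\[
\frac12|p|^2-\frac{1-\mu}{|q-E|}-\frac{\mu}{|q-M|}+q_1p_2-q_2p_1 .
\]
Two integrable systems are natural starting points for families of its periodic orbits. Setting $\mu=0$ gives the \textit{rotating Kepler problem}, and deleting $q_1p_2-q_2p_1$ gives the \textit{Euler problem} of two fixed centers. \textit{Can an orbit of the first be joined to an orbit of the second by a family of periodic orbits?}

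One obstruction is the knot type of the orbit in the regularized energy hypersurface $\R P^3$. Two more are the invariants $\J_1$ and $\J_2$ of Cieliebak, Frauenfelder and van Koert \cite{CFvK}. S.~Kim \cite[Theorems 4.8 and 4.10]{Kim} found that the latter give nothing new for \textit{torus-type orbits}, the periodic orbits on Liouville tori defined in Section \ref{sec:cases}. We reprove his result, including the values of the invariants.

\medskip\noindent
\textbf{Theorem.} \textit{Let $\gamma$ be a torus-type orbit of the rotating Kepler problem or of the Euler problem. Each component of its lift to $S^3$ is an $(a,b)$-torus knot, with $(a,b)$ as listed in Section \ref{sec:compare}, and}
\begin{equation}\label{eq:main}
\begin{aligned}
\J_1(\gamma)&=\begin{cases}(ab-a-b+2)/2&\text{if $a+b$ is even,}\\ 2ab-a-b+1&\text{if $a+b$ is odd,}\end{cases}\\
\J_2(\gamma)&=(a-1)(b-1).
\end{aligned}
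\end{equation}
\textit{Two such orbits have the same $\J_1$ and $\J_2$ if they have the same pair $(a,b)$, and also if they have the same knot type in $\R P^3$.}

\medskip
The proof in \cite{Kim} extends the invariants to orbits which retrace themselves, deforms each Euler orbit to one of these, and counts its quadruple points by a case analysis of the crossing times. A second count is needed for $\J_2$. The values for the rotating Kepler problem are taken from J.~Kim and S.~Kim \cite{KK}, who use Viro's formula for $J^+$ together with a study of the torus families as Stark--Zeeman homotopies.

We use Viro's formula too, but never evaluate its individual terms. If a coordinate oscillates between two fixed values along a curve, almost all of these terms cancel. What remains is the number of oscillations, the winding number about the origin, and the number of double points at which the coordinate moves in the same direction on both branches (Lemma \ref{lem:sweep}). In the rotating Kepler problem there are no such double points. In the Euler problem they are counted by an intersection number on a torus. Apart from Viro's formula we quote only Poincar\'e's index formula and the genus and linking number of torus knots. No result of \cite{Kim} or \cite{KK} is used.

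\medskip\noindent
\textit{Remark.} The hypothesis is worded as ``freely homotopic'' in the introduction of \cite{Kim} and as ``same knot type'' in Theorem 4.10 there. Its proof compares orbits with the same pair $(a,b)$. The homotopy class in $\R P^3$ alone does not determine the invariants, see Remark \ref{rem:sharp}.

\medskip\noindent
\textit{Remark.} Lemma \ref{lem:sweep} is a Morse-theoretic relative of the curvature formula for $J^+$ of Lanzat and Polyak \cite{LP}. For odd winding number, Lemma \ref{lem:cover} amounts to \cite[Proposition 6]{CFvK}. Curves with several components were already treated by Viro \cite{Viro}. Euler orbits are studied as straight lines on a torus by Dullin and Montgomery \cite{DM}, and the division of the double points of a Lissajous curve into two families is classical, see for example \cite{BHJS}.

\section{$J^+$-like invariants for oscillating curves}

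\subsection{Viro's formula and the two invariants}

A \textit{curve} is an immersion of finitely many oriented circles, its \textit{components}, into $\C$. It is \textit{generic} if all its multiple points are transverse double points. Let $\Gamma$ be a generic curve. For a region $C$ of $\C\setminus\Gamma$ let $w_C$ be the winding number of $\Gamma$ about the points of $C$. It vanishes on the unbounded region, and it is larger by one on the left of a branch than on the right. Hence the four sectors at a double point $x$ carry, in cyclic order, winding numbers $w_x+1,\,w_x,\,w_x-1,\,w_x$ for some $w_x\in\Z$. We put
\begin{equation}\label{eq:V}
\V(\Gamma):=\sum_x(1+w_x^2)-\sum_C w_C^2\,\chi(C),
\end{equation}
where $x$ runs over the double points, $C$ runs over the bounded regions, and $\chi$ is the Euler characteristic.

If $\Gamma$ has one component, then all bounded regions are disks, and \textit{Viro's formula} \cite[Corollary 3.1.B and Lemma 3.2.A]{Viro} for Arnold's invariant \cite{Arnold} states that
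\[
J^+(\Gamma)=1+\V(\Gamma).
\]

Let $K$ be a generic curve in $\C\setminus\{0\}$ with one component and with winding number $w_0$ about the origin. Let $\widehat K$ be its preimage under the Levi-Civita map $z\mapsto z^2$, and let $\widetilde K$ be a component of $\widehat K$. The invariants of \cite{CFvK} are
\[
\J_1(K):=J^+(K)+\frac{w_0^2}{2},\qquad \J_2(K):=J^+(\widetilde K).
\]

\begin{Lemma}\label{lem:cover}
We have $\J_1(K)=1+\frac12\V(\widehat K)$ and $\J_2(K)=1+\V(\widetilde K)$.
\end{Lemma}

\begin{proof}
The winding number of $\widehat K$ about $z$ equals that of $K$ about $z^2$, because both vanish for large $z$ and they jump in the same way across $\widehat K$. Each double point of $K$ has two preimages. The preimage of a region $C$ has Euler characteristic $2\chi(C)$ if $0\notin C$ and $2\chi(C)-1$ if $0\in C$. Hence $\V(\widehat K)=2\V(K)+w_0^2$. Now apply Viro's formula to $K$ and to $\widetilde K$.
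\end{proof}

\subsection{Oscillating curves}

Let $\Gamma$ be a generic curve and let $f(z)=\operatorname{Im}z$ or $f(z)=|z|$. In the second case we assume that $0\notin\Gamma$ and write $w_0$ for the winding number of $\Gamma$ about $0$.

\begin{Definition}
The function $f$ \textit{oscillates $n$ times} along $\Gamma$ if its critical points along $\Gamma$ are $n$ global maxima and $n$ global minima, all nondegenerate. A double point is \textit{parallel} if $f$ increases along both branches or decreases along both branches.
\end{Definition}

\begin{Lemma}\label{lem:sweep}
Assume that $f$ oscillates $n$ times along $\Gamma$, and let $d$ be the number of parallel double points.
\begin{enumerate}
\item[(i)] If $f(z)=\operatorname{Im}z$, then $\V(\Gamma)=d-n$.
\item[(ii)] If $f(z)=|z|$ and the derivative of $\arg z$ along $\Gamma$ has the same sign $\varepsilon=\pm1$ at all minima, then $\V(\Gamma)=d-n+\varepsilon w_0(n-\varepsilon w_0)$.
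\end{enumerate}
\end{Lemma}

\begin{proof}
No double point lies on an extreme level of $f$, since its branches would be tangent. So both branches at a double point are transverse to the level curve of $f$. One sector lies above this level, one lies below it, and two are lateral. Round off the corners of all regions. In the upper and the lower sector this creates one point each at which a level curve touches the region from outside. The lateral corners can be rounded without creating a tangency.

For a rounded bounded region, Poincar\'e's index formula (see \cite{Morse}) reads
\[
\chi(C)=\delta_C+\tfrac12\,\#\{\text{outer tangencies}\}-\tfrac12\,\#\{\text{inner tangencies}\}.
\]
Here a tangency of a level curve with $\partial C$ is outer or inner according as the level curve lies locally outside or inside $C$. The term $\delta_C$ is $1$ if $f(z)=|z|$ and $0\in C$, and is $0$ otherwise. (This is the mean of the Morse counts for $f$ and $-f$.) Insert the formula into \eqref{eq:V}. The terms $\delta_C$ give $0$ in (i) and $-w_0^2$ in (ii). We collect the other terms point by point.

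\smallskip
\textit{Case 1. A double point $x$.}
If $x$ is parallel, the winding numbers of the lateral sectors differ by two, so the upper and lower sectors both carry $w_x$. Otherwise the lateral sectors have equal winding numbers, so the other two carry $w_x+1$ and $w_x-1$. The respective contributions are
\[
1+w_x^2-\tfrac12(w_x^2+w_x^2)=1,\qquad
1+w_x^2-\tfrac12\bigl((w_x+1)^2+(w_x-1)^2\bigr)=0 .
\]

\textit{Case 2. A maximum, or a minimum of $\operatorname{Im}z$.}
The level curve lies locally in the unbounded region. The region on the other side of $\Gamma$ has winding number $\pm1$ and an outer tangency. The contribution is $-\frac12$.

\smallskip
\textit{Case 3. A minimum of $|z|$.}
The region containing the origin has an inner tangency. The region on the other side has winding number $w_0-\varepsilon$ and an outer tangency. The contribution is $\frac12w_0^2-\frac12(w_0-\varepsilon)^2=\varepsilon w_0-\frac12$.

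\smallskip
Adding up gives both formulas.
\end{proof}

\section{Two special cases of the restricted three-body problem}\label{sec:cases}

This section recalls the classical solution of the two problems. Periodic orbits are always traversed once. In both problems we write $q=z^2$ and identify the regularized energy hypersurface with $S^3/\{\pm1\}$, where $S^3\subset\C^2$. The \textit{lift} $\Lambda$ of a periodic orbit is its full preimage in $S^3$. If $K$ is the trace of the orbit in the $q$-plane, then $\Lambda$ projects to $\widehat K$ in the $z$-plane. An oriented link has \textit{class $(A,B)$} if the two coordinates of $\C^2$ have constant nonzero moduli on it and their arguments make $A$ and $B$ turns in total.

An orbit is \textit{generic} if $K$ is a generic curve in $\C\setminus\{0\}$. As in \cite{Kim,KK}, the other torus-type orbits are given the invariants of the nearby generic orbits in their family. Lemmas \ref{lem:rkp} and \ref{lem:euler} show that such neighbors exist, and Section \ref{sec:main} shows that they all have the same invariants.

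\subsection{The rotating Kepler problem}\label{sec:rkp}

The Hamiltonian is $H=H_0+L$, where $H_0=\frac12|p|^2-1/r$ with $r=|q|$, and $L=\operatorname{Im}(\bar qp)$. We cover the set $\{H_0<0\}$ twice by
\[
q=z^2,\qquad z=\xi+\bar\eta,\qquad p=\frac{i(\xi-\bar\eta)}{\rho\,\bar z},\qquad \rho=\sqrt{|\xi|^2+|\eta|^2}.
\]
The points $\pm(\xi,\eta)\in\C^2\setminus\{0\}$ have the same image, and admitting $z=0$ is the Levi-Civita regularization. Substitution gives
\[
H_0=-\frac1{2\rho^2},\qquad L=\frac{|\xi|^2-|\eta|^2}{\rho}.
\]
On a ray from the origin we have $H=-1/(2\rho^2)+\kappa\rho$ with a constant $\kappa\in[-1,1]$. For $0<\rho\le1$ this function increases from $-\infty$ to $\kappa-\frac12\ge-\frac32$. So for $c$ below the critical value $-\frac32$, radial projection identifies the bounded component $\{H=c,\ \rho<1\}$ with $S^3$.

Hamilton's equations $\dot q=p+iq$, $\dot p=-q/r^3+ip$ become
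\[
\dot\xi=\tfrac i2(\dot u+1)\,\xi,\qquad \dot\eta=\tfrac i2(\dot u-1)\,\eta,\qquad\text{where }\dot u:=\frac1{\rho r}.
\]
Assume that the eccentricity $e=2|\xi\eta|/\rho^2$ is positive, and let $t=u=0$ at a minimum of $r$. Since $r=\rho^2+2\operatorname{Re}(\xi\eta)$, we obtain
\begin{gather}
\xi=\xi(0)\exp\frac{i(u+t)}2,\qquad \eta=\eta(0)\exp\frac{i(u-t)}2,\label{eq:flow}\\
r=\rho^2(1-e\cos u),\qquad t=\rho^3(u-e\sin u),\qquad |L|=\rho\sqrt{1-e^2}.\label{eq:kepler}
\end{gather}
Thus $u$ is the eccentric anomaly, and the orbit closes up exactly when $u,t\in2\pi\Z$.

\begin{Definition}
Let $k>l$ be coprime positive integers. An orbit with $e>0$ and $\rho^3=l/k$ is a \textit{torus-type orbit of type $T_{k,l}$}.
\end{Definition}

The condition $k>l$, that is $\rho<1$, is the standing assumption of \cite{Kim}. We define the lift by radial projection at all energies. The knot type is then common to the whole $T_{k,l}$-family, whose nearly circular members with $L<0$ have energy below $-\frac32$. A $T_{k,l}$-type orbit first closes at $(u,t)=(2\pi k,2\pi l)$, and $\Lambda$ covers it twice. By \eqref{eq:flow},
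\begin{equation}\label{eq:classrkp}
\text{$\Lambda$ has class $(k+l,k-l)$ and is connected exactly if $k+l$ is odd.}
\end{equation}

\begin{Lemma}\label{lem:rkp}
Write $q=r\exp(i\theta)$. The following hold for $T_{k,l}$-type orbits with $L\ne0$.
\begin{enumerate}
\item[(i)] Each multiple point is a double point, at which $r$ increases along one branch and decreases along the other.
\item[(ii)] At the minima of $r$, the derivative $\dot\theta$ has the sign of $L$.
\item[(iii)] The orbit is generic except for finitely many values of $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\dot r^2=2H_0+2/r-L^2/r^2$ and $\dot\theta=1+L/r^2$. So the position determines the velocity up to the sign of $\dot r$. Different passages through a point have different velocities, which proves (i). At a minimum, $r^2=\rho^4(1-e)^2<|L|$ by \eqref{eq:kepler}, which proves (ii).

By (i) and (ii), genericity fails only if $\dot\theta$ vanishes at a maximum of $r$ or at a double point. Both require $L<0$. The first means $\rho^3(1+e)^2=\sqrt{1-e^2}$, which has one solution $e\in(0,1)$. For the second, rotate the orbit so that $\theta=0$ at $u=0$. Then $\theta$ is $t$ minus the true anomaly:
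\[
\theta(u)=\frac lk(u-e\sin u)-2\arctan\Bigl(\sqrt{\tfrac{1+e}{1-e}}\,\tan\frac u2\Bigr),\qquad 0\le u<\pi .
\]
The function $\theta$ is odd and $\theta(u+2\pi)-\theta(u)\in\frac{2\pi}k\Z$. By (i), the two parameters of a double point are $\pm u_0$ modulo $2\pi$ with $0<u_0<\pi$, and so $\theta(u_0)\in\frac\pi k\Z$. Since $\dot\theta$ increases on $[0,\pi]$, it vanishes at $u_0$ only if $\theta(u_0)=\min_{[0,\pi]}\theta$. This minimum then lies in the finite set $\frac\pi k\Z\cap[-\pi,0]$. But $\theta(u)$ is strictly decreasing in $e$ for every $u\in(0,\pi)$, so each value is an interior minimum for at most one $e$.
\end{proof}

\subsection{The Euler problem}\label{sec:euler}

Put $E=0$ and $M=1$, and fix an energy $c$ below the critical value $-1-2\sqrt{\mu(1-\mu)}$. We consider motions near the Earth. Since any $\mu\in(0,1)$ is allowed, this also covers the Moon. Introduce elliptic coordinates by
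\begin{equation}\label{eq:elliptic}
q=z^2,\qquad z=\sin\frac{\nu+i\lambda}2,\qquad |\nu|<\pi .
\end{equation}
Then $2|q|=\cosh\lambda-\cos\nu$ and $2|q-1|=\cosh\lambda+\cos\nu$. The regularized Hamiltonian $4|q||q-1|(H-c)$ equals $2p_\lambda^2+U_1(\lambda)+2p_\nu^2+U_2(\nu)$, where
\[
U_1=-c\cosh^2\lambda-2\cosh\lambda,\qquad U_2=c\cos^2\nu-2(1-2\mu)\cos\nu .
\]
Both potentials are even. As $c<-1$, we have $U_1'>0$ on $(0,\infty)$ and $U_2'>0$ on $(0,\nu_*)$, where $\nu_*=\arccos((1-2\mu)/c)$. Moreover $U_1$ is unbounded, and
\[
U_1(0)+U_2(0)=-4(1-\mu),\qquad U_1(0)+U_2(\nu_*)=\frac{(c+1)^2-4\mu(1-\mu)}{|c|}>0 .
\]
So the part of the zero level with $|\nu|<\nu_*$ describes two independent oscillations in symmetric wells. Their energies $h_1,h_2\ge0$, measured from the bottoms of the wells, add up to $4(1-\mu)$.

Let $T_\lambda$ and $T_\nu$ be the two periods. Define the phase $\phi_1\in\R/2\pi\Z$ as $2\pi/T_\lambda$ times the regularized time since $\lambda$ was maximal. For fixed $h_1>0$, two phases give the same $\lambda$ exactly if they agree up to sign. The velocity $\dot\lambda$ is odd in $\phi_1$ and vanishes only at the nondegenerate extrema $\phi_1=0,\pi$. Adding $\pi$ to $\phi_1$ changes the sign of $(\lambda,p_\lambda)$, so $\lambda=0$ exactly for $\phi_1=\pm\pi/2$. The same holds for $\nu$ and its phase $\phi_2$. The map
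\[
\bigl(\sqrt{h_1}\exp(i\phi_1),\ \sqrt{h_2}\exp(i\phi_2)\bigr)
\]
is a homeomorphism onto a round sphere, which we rescale to $S^3$. It turns the deck transformation $z\mapsto-z$ into the antipodal map.

\begin{Definition}
Let $k,l$ be coprime positive integers. An orbit with $h_1,h_2>0$ and $T_\nu/T_\lambda=k/l$ is a \textit{torus-type orbit of type $T_{k,l}$}.
\end{Definition}

On the torus of such an orbit the flow lines are the closed straight lines $l\phi_1-k\phi_2=\mathrm{const}$, of class $(k,l)$. The antipodal map adds $(l-k)\pi$ to the constant. Hence
\begin{equation}\label{eq:classeuler}
\text{$\Lambda$ is one such line if $k+l$ is even, and two if $k+l$ is odd.}
\end{equation}

\begin{Lemma}\label{lem:euler}
All but finitely many orbits on this torus are generic.
\end{Lemma}

\begin{proof}
Discard the orbits with $l\phi_1-k\phi_2\in\frac\pi2\Z$. For the others, $\Lambda$ is disjoint from its image under $\sigma(\phi_1,\phi_2)=(-\phi_1,-\phi_2)$. This involution fixes the points of zero velocity and sends each collision to its antipode, so $\Lambda$ contains neither. The points $(\pm\phi_1,\pm\phi_2)$ over a given position form two $\sigma$-orbits if $\dot\lambda\dot\nu\ne0$, and one otherwise. Each $\sigma$-orbit meets $\Lambda$ at most once. So a multiple point of $\widehat K$ has just two branches, with the independent velocities $(\dot\lambda,\dot\nu)$ and $\pm(\dot\lambda,-\dot\nu)$. Thus $\widehat K$ is generic, and so is $K$.
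\end{proof}

\section{Main argument}\label{sec:main}

Fix a generic torus-type orbit. Let $\Lambda'$ be either its lift or one component of its lift. Let $(A,B)$ be the class of $\Lambda'$, and let $\Gamma$ be its projection to the $z$-plane. Thus $\Gamma$ is $\widehat K$ or $\widetilde K$.

\subsection{Invariants in the rotating Kepler problem}

\begin{Proposition}\label{prop:rkp}
In the rotating Kepler problem, $\V(\Gamma)=AB-A-B$.
\end{Proposition}

\begin{proof}
We use Lemma \ref{lem:sweep}(ii). The product $\xi\eta$ turns monotonically $A+B$ times along $\Lambda'$, and $|z|^2=\rho^2+2\operatorname{Re}(\xi\eta)$. So $|z|$ oscillates $n=A+B$ times. By Lemma \ref{lem:rkp} we have $d=0$ and $\varepsilon=\operatorname{sign}L$. The sum $z=\xi+\bar\eta$ has the winding number of its larger summand, so $w_0=A$ if $L>0$ and $w_0=-B$ if $L<0$. In both cases $\varepsilon w_0(n-\varepsilon w_0)=AB$.
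\end{proof}

\subsection{Invariants in the Euler problem}

\begin{Proposition}\label{prop:euler}
In the Euler problem, $\V(\Gamma)=AB-A-B$.
\end{Proposition}

\begin{proof}
The map $\nu+i\lambda\mapsto z$ in \eqref{eq:elliptic} takes the strip conformally onto the plane slit along two rays. It preserves double points, bounded regions and winding numbers. So we may compute $\V(\Gamma)$ in the strip, using Lemma \ref{lem:sweep}(i) with $f=\lambda$ and $n=A$.

The two branches at a parallel double point have the same phase $\phi_1$. Hence parallel double points correspond to pairs of distinct points of $\Lambda'$ which are exchanged by the reflection $\tau(\phi_1,\phi_2)=(\phi_1,-\phi_2)$. The links $\Lambda'$ and $\tau\Lambda'$ consist of straight lines and have classes $(A,B)$ and $(A,-B)$, so they meet in $2AB$ points. Among these, $\tau$ fixes the $2B$ points of $\Lambda'$ with $\phi_2\in\{0,\pi\}$ and pairs off the rest. Therefore $d=AB-B$.
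\end{proof}

\subsection{Comparison of the two problems}\label{sec:compare}

\begin{proof}[Proof of the Theorem]
By \eqref{eq:classrkp} and \eqref{eq:classeuler}, the lift of a $T_{k,l}$-type orbit consists of $m$ parallel torus knots of class $(a,b)$, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & k+l & (a,b) & m\\ \hline
\text{rotating Kepler problem} & \text{odd} & (k+l,\ k-l) & 1\\
 & \text{even} & \bigl(\frac{k+l}2,\ \frac{k-l}2\bigr) & 2\\ \hline
\text{Euler problem} & \text{even} & (k,l) & 1\\
 & \text{odd} & (k,l) & 2
\end{array}
\]
In every row, $m=1$ exactly if $a+b$ is even. For a generic orbit of either problem, Lemma \ref{lem:cover} and Propositions \ref{prop:rkp} and \ref{prop:euler} give
\[
\J_1=1+\tfrac12\,(m^2ab-ma-mb),\qquad \J_2=1+ab-a-b .
\]
This is \eqref{eq:main}. The values are the same for all generic orbits of a family, so they are also those of its other members.

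An $(a,b)$-torus knot has genus $g=(a-1)(b-1)/2$, and two parallel copies on the torus have linking number $\mathrm{lk}=\pm ab$, see \cite{Rolfsen}. So \eqref{eq:main} says that
\begin{equation}\label{eq:genus}
\J_1=\begin{cases} g+\frac12&\text{if $m=1$,}\\ 2g+|\mathrm{lk}|&\text{if $m=2$,}\end{cases}
\qquad \J_2=2g .
\end{equation}
Equivalent knots in $\R P^3$ lift to equivalent links in $S^3$, and these have the same $m$, $g$ and $|\mathrm{lk}|$. Hence the knot type determines both invariants.
\end{proof}

\begin{Example}
Lifts of class $(8,6)$ arise from type $T_{4,3}$ in the Euler problem and from type $T_{7,1}$ in the rotating Kepler problem. In the first case $d=42$ and $n=8$. In the second, $d=0$, $n=14$ and $\varepsilon w_0\in\{8,6\}$. Both give $\V(\widehat K)=34$ and $\J_1=18$. This is twice the number of quadruple points found in \cite[Example 4.7]{Kim}, as it should be.
\end{Example}

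\begin{Remark}\label{rem:sharp}
A nontrivial torus knot determines the set $\{a,b\}$, see \cite{Rolfsen}, and \eqref{eq:main} is symmetric in $a$ and $b$. So the knot type of one component of the lift determines the invariants, provided that it is nontrivial. This proviso is needed. The orbits of types $T_{3,1}$ and $T_{5,3}$ in the rotating Kepler problem are both contractible in $\R P^3$ and their lifts have unknotted components, yet $\J_1$ equals $2$ and $4$, respectively.
\end{Remark}

\begin{Remark}
The only other periodic orbits on the bounded components are the circular ones ($\xi\eta=0$) and the rectilinear ones ($h_1h_2=0$). Their lifts are coordinate circles, so $m=1$ and $g=0$. A simple loop about the origin has $\J_1=\frac12$ and $\J_2=0$, and by the convention of \cite{Kim} a rectilinear orbit is replaced by such a loop. Hence \eqref{eq:genus} holds for these orbits as well.
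\end{Remark}

\end{document}
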